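\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

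\title{The Worst Case of Tropical Fourier-Motzkin Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical polyhedra, strict inequalities, Fourier-Motzkin elimination, upper bound theorem, hiding sets}
\subjclass[2010]{14T05, 52B05, 52B55}

\begin{document}

\begin{abstract}
We determine how many inequalities the projection of a tropical polyhedron may require. Suppose that $k$ of the $n$ variables are eliminated from $p$ tropical inequalities, strict or not, and that $d=n-k\geq 2$ variables remain. For fixed $n$, the worst case is $\Theta(p^{\min(k+1,\floor{n/2})})$. The previous upper bound had exponent $\floor{n/2}\floor{d/2}$ and covered only non-strict inequalities. When all parameters vary, we find the worst case up to a factor $2^{O(\min(p,k+1))}$, and for $d\geq 2k+3$ we find its leading coefficient. Fourier-Motzkin elimination stays within a factor $d+1$ of the worst-case optimum provided that dominated inequalities are deleted. In fixed dimension $n\geq 4$, a randomized variant has optimal expected running time. We also remove the restriction on infinite coefficients from the known equivalence with mean payoff games.
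\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Tropical projections}
Let $\T:=\R\cup\{-\infty\}$. A \emph{closed tropical polyhedron} is a subset of $\T^n$ cut out by finitely many inequalities
\[
\max(a_0,a_1+z_1,\dots,a_n+z_n)\leq\max(b_0,b_1+z_1,\dots,b_n+z_n)
\]
with coefficients in $\T$. Allamigeon, Fahrenberg, Gaubert, Katz and Legay~\cite{AFGKL} extended this class to \emph{polyhedra with mixed constraints}, in which each term on the right may be declared strict. They showed, by a tropical form of Fourier-Motzkin elimination, that the extended class is stable under coordinate projections.

This paper is about the cost of that operation. Throughout, $p\geq 1$ is the number of inequalities, $k$ the number of eliminated variables, $d$ the number of remaining ones, and $n=k+d$. We denote by $F(p,k,d)$ the least integer such that the projection to $\T^d$ of every polyhedron defined by $p$ mixed inequalities in $\T^n$ can be defined by $F(p,k,d)$ mixed inequalities.

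\subsection*{Motivation}
In the analysis of timed automata proposed in~\cite{AFGKL}, clock resets, delays and convex hulls are all computed by projection, and strict constraints cannot be avoided. Each elimination step may square the number of inequalities. For closed polyhedra, \cite[Proposition~31]{AFGKL} gives a single exponential bound when some redundant inequalities are removed along the way:
\begin{equation}\label{eq:old}
O\bigl((d+1)\,p^{\floor{n/2}\floor{d/2}}\bigr)\ \text{ inequalities, computed in time }\ O\bigl(kn^3p^{n^2/2}\bigr)\enspace.
\end{equation}
As far as we know, these bounds have not been improved. They come with no lower bound, and they leave out the strict constraints needed in the application.

\subsection*{Contributions}
Our main result (Theorem~\ref{th:main}) gives the order of magnitude of $F$ over the whole range of parameters. In particular, for fixed $k\geq0$ and $d\geq 2$,
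\begin{equation}\label{eq:new}
F(p,k,d)=\Theta(p^s)\enspace,\qquad s=\min\bigl(k+1,\floor{n/2}\bigr)\enspace.
\end{equation}
For $d\geq4$ this divides the first exponent in~\eqref{eq:old} by at least $\floor{d/2}$. For $d\in\{2,3\}$ and $k\geq 1$ it shows that this exponent is sharp and extends it to mixed constraints. The upper bounds (Section~\ref{sec:upper}) hold for all mixed systems, whereas the lower bounds (Section~\ref{sec:lower}) use only closed ones. For fixed $k$ and $d\geq 2k+3$ we obtain the finer estimate (Theorem~\ref{th:leading})
\[
F(p,k,d)=\frac{p^{k+1}}{2^k\,(k+1)!}+O(p^k)\enspace.
\]
We do not determine the leading coefficient for general $d<2k+3$, nor the exact value of $F$.

The bounds are constructive. If inequalities are split so as to have a single term on the left, and then compared in pairs, Fourier-Motzkin elimination returns at most $(d+1)F(p,k,d)$ of them (Theorem~\ref{th:algorithm}). No game has to be solved. For fixed $n$ this takes time $O(p^{3s})$, and a randomized variant takes expected time $O(p\log p+p^s)$ (Section~\ref{sec:complexity}). The exponent $n^2/2$ in~\eqref{eq:old} thus drops to at most $n/2$.

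Finally, the Karp equivalence with mean payoff games in~\cite[Theorem~25]{AFGKL} assumes that no coefficient equals $+\infty$. A short argument removes this assumption (Corollary~\ref{cor:mpg}).

\subsection*{Related work}
Both exponents in~\eqref{eq:new} are familiar for ordinary polyhedra. The first counts extreme Farkas multipliers; see~\cite{Kha} for a recent account. The second comes from McMullen's upper bound theorem~\cite{McM}, and Amenta and Ziegler~\cite{AZ} attained it by planar shadows of deformed products. The folding construction of Section~\ref{subsec:fold} is modelled on theirs.

The closest tropical result is the bound of Allamigeon, Gaubert and Katz~\cite{AGKa} on the number of extreme rays. We borrow from that paper the exponential deformation used in Lemma~\ref{lem:lift} and the signed cyclic matrices used in Section~\ref{subsec:cyclic}. Inequalities are harder to count in this way than rays, because the facets of an ordinary lift need not tropicalize to a description of the tropical set~\cite{AK}, and because strictness is lost in the limit. We therefore transfer other objects: subsystems of the input, and a tropical version of the hiding sets of Kaibel and Weltge~\cite{KW}. Reading combinatorial data from the signs of minors of a lift is also the principle of~\cite{ABGJ}.

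Inequalities with a single term on the left were studied in~\cite{AGKb} and, under the name of monomial tropical cones, in~\cite{JL}. The latter paper discusses tight bounds, going back to~\cite{KRSV}, for the passage from generators to inequalities. Loho and V\'egh~\cite{LV} extended Fourier-Motzkin elimination to signed tropical numbers, which we do not consider.

\section{Mixed inequalities and hiding sets}\label{sec:prelim}

We recall the semiring of~\cite{AFGKL}. The set $\G$ consists of $\T$, of $+\infty$, and of a symbol $\alpha^-$ for each $\alpha\in\R$. It is totally ordered, with $\beta<\alpha^-<\alpha$ for all reals $\beta<\alpha$. The sum $\oplus$ is the maximum. The product extends the addition of reals by $\alpha^-\beta=\alpha^-\beta^-=(\alpha+\beta)^-$; the element $-\infty$ is absorbing, and $(+\infty)b=+\infty$ for $b\neq-\infty$. The product is commutative and monotone, and multiplication by a real preserves strict inequalities. Juxtaposition of scalars, vectors and matrices over $\G$ denotes this product, while $+$ and $-$ keep their usual meaning. We write $M_i$ for the $i$-th row of a matrix $M$, and $[n]:=\{1,\dots,n\}$.

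For $c\in\G$ and $\eps>0$, let $c(\eps)\in\T$ be $c$ if $c\in\T$, $\gamma-\eps$ if $c=\gamma^-$, and $1/\eps$ if $c=+\infty$. Then $c(\eps)\leq c$, and $c(\eps)$ can only increase when $\eps$ decreases.

\begin{lemma}\label{lem:eps}
Let $a\in\T$ and $b,c\in\G$. Then $a\leq bc$ if, and only if, $a\leq b\,c(\eps)$ for some $\eps>0$, and hence for all small $\eps>0$.
\end{lemma}

\begin{proof}
Sufficiency follows from $c(\eps)\leq c$. Necessity is clear if $c\in\T$, or if one of $a,b,c$ is infinite. Otherwise $c=\gamma^-$ and $b\in\{\beta,\beta^-\}$ with $\beta,\gamma\in\R$. Then $a\leq bc$ means $a<\beta+\gamma$, so that $a<\beta+\gamma-\eps$ for small $\eps$.
\end{proof}

We treat the constant term as an extra variable $z_0$. A system of $p$ \emph{mixed inequalities} is then written $Mz\leq Nz$, where $M\in\T^{p\times(n+1)}$, $N\in\G^{p\times(n+1)}$ and $z=(z_0,\dots,z_n)\in\T^{n+1}$. It is \emph{closed} if $N$ has entries in $\T$. Its solution set $\CC$ is a cone, meaning that it is stable under $\oplus$ and under multiplication by scalars in $\T$. The associated polyhedron $\PP\subset\T^n$ is the slice $z_0=0$ of $\CC$.

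We split $z$ into $x=(x_0,\dots,x_d)$ and $y=(y_1,\dots,y_k)$, so that the system reads
\begin{equation}\label{eq:system}
Ax\oplus A'y\leq Bx\oplus B'y\enspace,
\end{equation}
and we denote by $\pi$ the map which forgets $y$. Replacing $N$ by $N(\eps)$ gives a closed cone $\CC_\eps$ and a closed polyhedron $\PP_\eps$. By Lemma~\ref{lem:eps}, $\CC$ is the union of the cones $\CC_\eps$, which grow as $\eps$ decreases. The same then holds for their projections. Note also that $F$ is non-decreasing in each argument, since trivial inequalities and unused variables can be added.

A \emph{hiding set} for a cone $\QQ\subset\T^{d+1}$ is a finite set $X\subset\T^{d+1}\setminus\QQ$ such that, for any distinct $x,x'\in X$, there is $\alpha\in\R$ with $x\oplus\alpha x'\in\QQ$.

\begin{lemma}\label{lem:hiding}
Let $X$ be a hiding set for $\pi(\CC)$. If some coordinate $x_j$ is finite on all of $X$, then $|X|\leq F(p,k,d)$.
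\end{lemma}

\begin{proof}
Taking $x_j$ as the constant term, describe the slice $x_j=0$ of $\pi(\CC)$ by $F(p,k,d)$ inequalities $ax\leq bx$. By homogeneity, a point with finite $x_j$ lies in $\pi(\CC)$ exactly when it satisfies all of them. So each point of $X$ violates one. If $ax>bx$ and $ax'>bx'$, then $a(x\oplus\alpha x')>b(x\oplus\alpha x')$ for every real $\alpha$. Hence no two points of $X$ violate the same inequality.
\end{proof}

\section{Elimination with deletion of dominated inequalities}\label{sec:algorithm}

A \emph{rule} with \emph{head} $z_j$ is a mixed inequality $z_j\leq bz$. It \emph{dominates} the rule $z_j\leq cz$ if $b\leq c$ entry-wise, in which case the second rule follows from the first.

\begin{example}
Consider the rule $x_0\leq x_1\oplus y$, together with $y\leq 0^-x_1\oplus x_2$ and $y\leq 0^-x_0\oplus 2x_2$. Substituting the two bounds on $y$ gives $x_0\leq x_1\oplus x_2$ and $x_0\leq 0^-x_0\oplus x_1\oplus 2x_2$. The term $0^-x_0$ can be erased, after which the second rule is dominated by the first.
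\end{example}

To \emph{reduce} a set of rules, we first examine the coefficient $b_j$ in each rule $z_j\leq bz$. If $b_j\geq0$, the rule always holds and is deleted. Otherwise $b_j$ is replaced by $-\infty$; this changes nothing, since $b_jz_j<z_j$ unless $z_j=-\infty$. We then delete duplicates, and every rule dominated by another one. The algorithm is as follows.
\begin{enumerate}[(1)]
\item Replace the $i$-th inequality by the rules $z_j\leq(-M_{ij})N_iz$, for all $j$ with $M_{ij}\neq-\infty$, and reduce.
\item For each variable $z_l$ to be eliminated, remove the rules with head $z_l$, and let $\Gamma$ be the set of their coefficient vectors. Replace each remaining rule $z_j\leq bz$ having $b_l\neq-\infty$ by the rules
\[
z_j\leq\bigoplus_{r\neq l}(b_r\oplus b_lc_r)z_r\qquad(c\in\Gamma)\enspace.
\]
Then reduce.
\end{enumerate}
The substitution in~(2) is that of~\cite[Theorems~10 and~11]{AFGKL}. After reduction, the coefficient vectors of the rules with a given head form an antichain, and antichains give hiding sets.

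\begin{lemma}\label{lem:antichain}
Let $\Lambda\subset\G^m$ be a finite antichain. For $b\in\Lambda$ and $\delta>0$, define $w^b\in\T^m$ by
\[
w^b_r:=\begin{cases}
-b_r-\delta&\text{if }b_r\in\R\enspace,\\
-\beta&\text{if }b_r=\beta^-\enspace,\\
-\infty&\text{if }b_r=+\infty\enspace,\\
1/\delta&\text{if }b_r=-\infty\enspace.
\end{cases}
\]
If $\delta$ is small, then $bw^b<0\leq cw^b$ for all distinct $b,c\in\Lambda$. In particular, $0\leq c(w^b\oplus w^{b'})$ for all $b,b',c\in\Lambda$ with $b\neq b'$.
\end{lemma}

\begin{proof}
Each term of $bw^b$ is $-\delta$, $0^-$ or $-\infty$. If $c\neq b$, then $c_r>b_r$ for some $r$. In each of the three cases with $b_r\neq+\infty$, this gives $c_rw^b_r\geq0$ for small $\delta$.
\end{proof}

\begin{theorem}\label{th:algorithm}
The rules returned by the algorithm define $\pi(\CC)$. At most $F(p,k,d)$ of them have any given head, so that there are at most $(d+1)F(p,k,d)$ in all.
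\end{theorem}

\begin{proof}
Step~(1) preserves the solution set. In Step~(2), fix all variables but $z_l$, and put $\gamma:=\min_{c\in\Gamma}cz$, with $\gamma=+\infty$ if $\Gamma$ is empty. The removed rules say that $z_l\leq\gamma$, and the others contain $z_l$ only on the right. If a suitable $z_l\in\T$ exists, the latter rules therefore hold with $\gamma$ in place of $z_l$. Conversely, if they hold with $\gamma$, then $z_l=\gamma(\eps)$ is suitable for small $\eps$, by Lemma~\ref{lem:eps}. The rules with $\gamma$ in place of $z_l$ are equivalent to those written in Step~(2). This proves the first assertion, and shows that $F$ is finite.

Now fix a head $x_j$, and let $\CC'$ be the cone obtained from~\eqref{eq:system} by setting all columns of $A$ except the $j$-th to $-\infty$. Rules whose head is $x_j$ or one of $y_1,\dots,y_k$ are computed only from rules of the same kind. So the algorithm returns the same rules with head $x_j$ for $\CC$ and for $\CC'$, and for $\CC'$ it returns no others. Let $\Lambda\subset\G^d$ be the antichain formed by their coefficients. By Lemma~\ref{lem:antichain}, the points with $x_j=0$ and remaining coordinates $w^b$, for $b\in\Lambda$, form a hiding set for $\pi(\CC')$. Lemma~\ref{lem:hiding} gives $|\Lambda|\leq F(p,k,d)$.
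\end{proof}

\section{Upper bounds}\label{sec:upper}

By McMullen's theorem~\cite{McM}, a polytope of $\R^D$ defined by $m>D$ inequalities has at most
\begin{equation}\label{eq:U}
U(m,D):=\binom{m-\ceil{D/2}}{\floor{D/2}}+\binom{m-\floor{D/2}-1}{\ceil{D/2}-1}
\end{equation}
vertices. This includes polytopes of lower dimension, by the usual perturbation of the right-hand sides. We apply the theorem first to a polytope of multipliers, and then to a lift of $\PP$.

\subsection{Lifting closed systems}
For $t>1$, powers such as $t^z$ and $t^M$ are taken entry-wise, with $t^{-\infty}=0$. A dot denotes the ordinary matrix product. With a closed system $Mz\leq Nz$ we associate the ordinary cone
\[
\bC(t):=\{\zeta\in\R_{\geq0}^{n+1}\mid t^M\cdot\zeta\leq 2(n+1)\,t^N\cdot\zeta\}\enspace.
\]

\begin{lemma}\label{lem:lift}
For a closed system, the following hold:
\begin{enumerate}[(i)]
\item if $z\in\CC$ and $t^z\leq\zeta\leq2t^z$, then $\zeta\in\bC(t)$;
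\item if $x\notin\pi(\CC)$, then $t^x\notin\pi(\bC(t))$ for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $t^M\cdot\zeta\leq2(n+1)t^{Mz}\leq2(n+1)t^{Nz}\leq2(n+1)t^N\cdot\zeta$.

(ii) Let $D$ be the set of $\delta\in\R$ such that $Mz\leq\delta+Nz$ for some $z=(x,y)$. Choose which coordinates of $y$ are finite and, in each row with a finite left-hand side, a finite term on the right that is to bound it. The resulting conditions on $\delta$ and on the finite coordinates of $y$ are ordinary non-strict linear inequalities. So $D$ is a finite union of projections of ordinary polyhedra, and is closed. By assumption $0\notin D$. If $t^z\in\bC(t)$ with $z=(x,y)$, then $t^{Mz}\leq2(n+1)^2t^{Nz}$, and so $\log_t(2(n+1)^2)\in D$. This is impossible for large $t$.
\end{proof}

\subsection{A bound independent of the remaining dimension}

\begin{theorem}\label{th:upper1}
For all $p,k,d$, we have $F(p,k,d)\leq U(p+k,p-1)$.
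\end{theorem}

\begin{proof}
We give each row of~\eqref{eq:system} two private variables, and consider the system
\begin{equation}\label{eq:universal}
u\oplus A'y\leq w\oplus B'y\enspace,\qquad u,w\in\T^p\enspace.
\end{equation}
Let $\WW$ be the projection of its solution set on $(u,w)$. Since $u$ occurs only on the left and $w$ only on the right, the algorithm describes $\WW$ by rules $u_i\leq\lambda w$, where $\lambda$ ranges over an antichain $\Lambda_i\subset\G^p$. Moreover,
\begin{equation}\label{eq:diag}
\lambda_i\geq0\qquad\text{for all }\lambda\in\Lambda_i\enspace,
\end{equation}
because this coefficient is initially $0$ and substitutions cannot decrease it.

By Lemma~\ref{lem:eps}, $x\in\pi(\CC)$ if, and only if, $(Ax,(Bx)(\eps))\in\WW$ for some $\eps$. By the same lemma, this amounts to the mixed inequalities $A_ix\leq(\lambda B)x$, for $i\in[p]$ and $\lambda\in\Lambda_i$. It remains to show that $\sum_i|\Lambda_i|\leq U(p+k,p-1)$.

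Let $e_i\in\T^p$ have $i$-th entry $0$ and all other entries $-\infty$. With the notation of Lemma~\ref{lem:antichain} and $\delta$ small, put $X_i:=\{(e_i,w^\lambda)\mid\lambda\in\Lambda_i\}$. Each point of $X_i$ violates exactly one rule, and the sum $\oplus$ of two distinct points of $X_i$ lies in $\WW$.

\smallskip
\emph{Step 1: we may assume that~\eqref{eq:universal} is closed.}
Let $\WW_\eps$ and $\Lambda_i^\eps$ be obtained from $B'(\eps)$ instead of $B'$. The points of $X_i$ lie outside $\WW_\eps$, and for small $\eps$ their pairwise sums lie in $\WW_\eps$. So each of them violates a rule of $\WW_\eps$, necessarily with head $u_i$, and no two violate the same one. Hence $|\Lambda_i|\leq|\Lambda^\eps_i|$. From now on $B'$, and therefore every $\lambda$, has entries in $\T$.

\smallskip
\emph{Step 2: if $i\neq j$, $\lambda\in\Lambda_i$ and $\lambda'\in\Lambda_j$, then $\lambda'\neq\alpha\lambda$ for all $\alpha\in\R$.}
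Suppose that $\lambda'=\alpha\lambda$, and let $w:=w^\lambda$. By~\eqref{eq:diag}, both $\lambda_i$ and $\lambda_j$ are finite, and
\begin{equation}\label{eq:wsmall}
w_i+\delta\leq0\enspace,\qquad w_j+\delta\leq\alpha\enspace.
\end{equation}
Every $\mu\in\Lambda_i\setminus\{\lambda\}$ satisfies $\mu w\geq0$. Every $\mu\in\Lambda_j\setminus\{\lambda'\}$ exceeds $\alpha\lambda$ in some entry, and so satisfies $\mu w\geq\alpha$ for small $\delta$. Let $w^1$ and $w^2$ be obtained from $w$ by adding $\delta$ to $w_j$ and to $w_i$, respectively. Then $\lambda w^1=0$ and $\lambda'w^2=\alpha$. Hence there are solutions $(e_i,w^1,y^1)$ and $(\alpha e_j,w^2,y^2)$ of~\eqref{eq:universal}. Row $i$ for the first and row $j$ for the second, together with~\eqref{eq:wsmall}, give $B'_iy^1\geq0$ and $B'_jy^2\geq\alpha$. For $y:=y^1\oplus y^2$ we deduce
\[
e_i\oplus A'y\leq w^1\oplus w^2\oplus B'y=w\oplus B'y\enspace,
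\]
where the equality uses~\eqref{eq:wsmall} again. Thus $(e_i,w)\in\WW$, which contradicts $\lambda w<0$.

\smallskip
\emph{Step 3: $X:=\bigcup_iX_i$ is a hiding set for $\WW$ when $\delta$ is small.}
We only have to consider points $(e_i,w)$ and $(e_j,w')$ with $i\neq j$, coming from $\lambda\in\Lambda_i$ and $\lambda'\in\Lambda_j$. For any real $\alpha$, the point $(e_i\oplus\alpha e_j,w\oplus\alpha w')$ satisfies all rules except possibly these two. For $\alpha:=\lambda'w$ it satisfies the second one, and it satisfies the first as soon as $\lambda w'+\lambda'w\geq0$. If $\lambda$ and $\lambda'$ are finite on the same set of indices $J$, this sum equals
\[
\max_{r\in J}(\lambda_r-\lambda'_r)+\max_{r\in J}(\lambda'_r-\lambda_r)-2\delta\enspace,
\]
which is positive for small $\delta$ by Step~2. Otherwise, as $\delta\to0$, one summand tends to $+\infty$ and the other is bounded below.

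\smallskip
\emph{Step 4: counting.}
The lift of~\eqref{eq:universal} consists of the non-negative vectors $(\mathbf u,\mathbf w,\mathbf y)$ such that $(t^{A'}-\kappa\,t^{B'})\cdot\mathbf y\leq\kappa\mathbf w-\mathbf u$, where $\kappa=2(2p+k)$. By Farkas' lemma, its projection is defined within the orthant by the inequalities $\mu\cdot\mathbf u\leq\kappa\,\mu\cdot\mathbf w$, where $\mu$ ranges over the vertices of
\[
\Bigl\{\mu\in\R_{\geq0}^p\Bigm|\sum_i\mu_i=1,\ \mu\cdot(t^{A'}-\kappa\,t^{B'})\geq0\Bigr\}\enspace.
\]
There are at most $U(p+k,p-1)$ such vertices. For large $t$, each $t^\xi$ with $\xi\in X$ violates one of these inequalities, by Lemma~\ref{lem:lift}(ii). Let $\xi,\xi'\in X$ be distinct, and choose $\alpha$ such that $\xi'':=\xi\oplus\alpha\xi'\in\WW$. The vector $t^\xi+t^\alpha t^{\xi'}$ lies between $t^{\xi''}$ and $2t^{\xi''}$, so it belongs to the projection by Lemma~\ref{lem:lift}(i). Thus $t^\xi$ and $t^{\xi'}$ cannot violate the same inequality, and $\sum_i|\Lambda_i|=|X|\leq U(p+k,p-1)$.
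\end{proof}

\subsection{Reduction to small subsystems}\label{subsec:local}
Let $n\geq1$. For $S\subset[p]$, let $\PP_S$ be the polyhedron defined by the rows in $S$. We call a family $\FF$ of such sets \emph{sufficient} if $\pi(\PP)=\bigcap_{S\in\FF}\pi(\PP_S)$. We shall read a sufficient family off the vertices of an ordinary polytope.

Given $\eps>0$, $t>1$ and $\eta>0$, set $\zeta_0=1$ in the lift of $\CC_\eps$. This leaves $p+n$ inequalities in $\R^n$, namely $p$ rows and $n$ sign constraints. Relax the $r$-th of them by adding $\eta^r$ to its larger side, and append the inequality $\zeta_1+\dots+\zeta_n\leq\eta^{-1}$. Call the resulting polytope $\bR$. The relaxed sign constraints and the last inequality define a simplex. We write $\bR_S$ for the part of this simplex satisfying the relaxed rows in $S$.

Each minor of the augmented matrix of $\bR$ is a sum of terms
\begin{equation}\label{eq:terms}
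\kappa\,\eta^r\,t^{m/\eps+a-m'\eps}\enspace,
\end{equation}
where $\kappa,r,m,m'$ are integers and $a$ is a sum of real parts of input coefficients. Suppose that $\eps$ is small enough, that $t$ is large enough in terms of $\eps$, and that $\eta$ is small enough in terms of both. Then, once like terms are collected, every non-zero minor has the sign of its term with lexicographically largest $(-r,m,a,-m')$. We always take the parameters in this range. In particular, the emptiness of $\bR_S$ and the sets of inequalities tight at its vertices do not depend on them.

We may also assume that no $n+1$ of the inequalities are tight at a common point. Indeed, a linear dependence between their normal vectors would give a relation between their constant terms, which is a non-trivial Laurent polynomial equation in $\eta$.

\begin{proposition}\label{prop:local}
If $\bR_S$ is empty, then so is $\PP_S$. If $\bR$ is not empty, then the sets of rows which are tight at the vertices of $\bR$ form a sufficient family.
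\end{proposition}

\begin{proof}
A point $z\in\PP_S$ lies in $(\PP_S)_\eps$ for small $\eps$. By Lemma~\ref{lem:lift}(i), $t^z\in\bR_S$ for small $\eta$. This proves the first assertion.

Let $\FF$ be the family in the second assertion, and let $x\in\bigcap_{S\in\FF}\pi(\PP_S)$. As above, we can fix a small $\eps$ such that, for large $t$ and small $\eta$, we have $t^x\in\pi(\bR_S)$ for all $S\in\FF$. A linear form attains its maximum over $\bR$ at some vertex, and this vertex remains optimal over $\bR_S$ when $S$ is its set of tight rows. Applying this to forms in the first $d$ coordinates shows that no hyperplane separates $t^x$ from $\pi(\bR)$. Hence $t^x\in\pi(\bR)$.

Now drop the last inequality of $\bR$ and let $\eta\to0$. The right-hand sides for which an ordinary linear system is feasible form a closed set, so $(1,t^x)$ belongs to the projection of the lift of $\CC_\eps$. This holds for all large $t$, and Lemma~\ref{lem:lift}(ii) yields $x\in\pi(\PP_\eps)\subset\pi(\PP)$. The reverse inclusion is trivial.
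\end{proof}

\begin{theorem}\label{th:upper2}
For $n\geq1$, we have $F(p,k,d)\leq4^n\,U(p+n+1,n)$.
\end{theorem}

\begin{proof}
If $\PP$ is empty, one inequality suffices. Otherwise Proposition~\ref{prop:local} provides a sufficient family of at most $U(p+n+1,n)$ sets, each with at most $n$ elements. By Theorem~\ref{th:upper1}, each $\pi(\PP_S)$ is defined by at most $U(n+k,n-1)\leq2^{n+k}\leq4^n$ inequalities.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section all systems are closed, and we use ordinary arithmetic notation.

\subsection{Corners}
Consider $p$ homogeneous inequalities in $(u,x,y)\in\T^h\times\T^D\times\T^k$, where $u$ occurs only on the left and $x$ only on the right. The \emph{value function} $H_i(x)$ is the supremum of $u_i$ over the solutions with given $x$. It is non-decreasing, and $H_i(x+\alpha)=H_i(x)+\alpha$ for real $\alpha$. When $h=1$, we say that the value function has \emph{size} $(p,k)$.

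A \emph{corner} of such a function $H$ is a point $x\in\T^D$ such that $H(x)$ is finite and strictly increases whenever a finite coordinate of $x$ is increased. Two points $x,x'$ are \emph{separated} if $x_l-x'_l$ is not constant on the indices $l$ at which both are finite.

\begin{lemma}\label{lem:corners}
Suppose that $\nu$ pairwise separated points have a common finite coordinate, and that each is a corner of one of $H_1,\dots,H_h$. Then $F(p,k,h+D-1)\geq\nu$.
\end{lemma}

\begin{proof}
Let $\QQ$ be the projection of the solution set on $(u,x)$. To a corner $x$ of $H_i$, attach the point $(u,x)\notin\QQ$ with $u_i=H_i(x)+\delta$ and all other entries of $u$ equal to $-\infty$. Let $(u',x')$ be attached to another of the points, a corner of $H_j$. Choose $\alpha$ strictly between two of the finite differences $x_l-x'_l$. Then $x'':=\max(x,x'+\alpha)$ exceeds each of $x$ and $x'+\alpha$ in one of its finite coordinates. So $H_i(x'')>H_i(x)$ and $H_j(x'')>H_j(x')+\alpha$. For small $\delta>0$, both $(u,x'')$ and $(u'+\alpha,x'')$ lie in $\QQ$, and so does their maximum. The attached points thus form a hiding set, and Lemma~\ref{lem:hiding} applies.
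\end{proof}

\subsection{Merging and folding}\label{subsec:fold}
For a finite non-empty set $I\subset\R$, define
\[
\sigma_I(a,b):=\min_{i\in I}\max(a-i,b+i)\enspace,\qquad
\tau_I(a,b):=\max_{i\in I}\min(a-i,b+i)\enspace.
\]
If $a,b$ are real and $v:=(a-b)/2$, then
\begin{equation}\label{eq:dist}
\sigma_I(a,b)=\frac{a+b}2+\dist(v,I)\enspace,\qquad\tau_I(a,b)=\frac{a+b}2-\dist(v,I)\enspace.
\end{equation}
The function $\sigma_I$ is the value function of the system $u\leq\max(a-i,b+i)$, $i\in I$, and so has size $(|I|,0)$. By~\eqref{eq:dist}, each real point with $v\in I$ is a corner of $\sigma_I$. The next lemma gives three ways of multiplying corners.

\begin{lemma}\label{lem:gadgets}
Let $m\geq2$, and let $H$ be a value function on $\T^D$ of size $(p,k)$ with $\nu$ pairwise separated corners in $\R^D$. There are value functions with the following sizes and numbers of pairwise separated real corners:
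\begin{enumerate}[(i)]
\item on $\T^{D+1}$, size $(p+m,k+1)$ and $m\nu$ corners;
\item if $D=2$, on $\T^2$, size $(p+m,k+2)$ and $(m-1)\nu$ corners;
\item if $D=2$, on $\T^2$, size $(p+2,k+m)$ and $(m-1)\nu$ corners.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Add the inequalities $x_1\leq\max(a-i,b+i)$ for $i\in[m]$, and eliminate $x_1$. The new value function is $H(\sigma_{[m]}(a,b),x_2,\dots,x_D)$. Each corner $x$ of $H$ yields the $m$ corners $(x_1+i,x_1-i,x_2,\dots,x_D)$, and all these points are pairwise separated.

(ii) Choose $\ell>0$ larger than $|x_1-x_2|$ at all the given corners. Let $I_0$ and $I_1$ consist of the even and the odd multiples of $\ell$ in $\{0,\ell,\dots,(m-1)\ell\}$, and put $\Phi:=(\sigma_{I_0},\sigma_{I_1})$. As in~(i), $H\circ\Phi$ has size $(p+m,k+2)$. Let $0\leq r\leq m-2$. By~\eqref{eq:dist}, on the strip $r\ell<v<(r+1)\ell$ the map $\Phi$ is given, up to the order of its two coordinates, by
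\[
(a,b)\mapsto(a-r\ell,\ b+(r+1)\ell)\enspace.
\]
This translation maps the strip onto $\{|x_1-x_2|<\ell\}$. So each given corner has a preimage in each of the $m-1$ strips, and this preimage is a corner of $H\circ\Phi$. The preimages have distinct values of $v$, and so are pairwise separated.

(iii) With the same $I_0$ and $I_1$, introduce a variable $y'_i$ for each $i\in I_0\cup I_1$. In the system for $H$, replace $x_1$ by $\max_{i\in I_0}y'_i$ and $x_2$ by $\max_{i\in I_1}y'_i$. Add the two inequalities
\[
\max_i(y'_i+i)\leq a\enspace,\qquad\max_i(y'_i-i)\leq b\enspace.
\]
The new value function is $H\circ(\tau_{I_0},\tau_{I_1})$, of size $(p+2,k+m)$. On the same strips, the inner map is $(a,b)\mapsto(a-(r+1)\ell,\ b+r\ell)$ up to order, and we conclude as in~(ii).
\end{proof}

\begin{proposition}\label{prop:lower}
Let $d\geq2$.
\begin{enumerate}[(i)]
\item If $s=\min(k+1,\floor{n/2})$ and $p\geq2s$, then $F(p,k,d)\geq(\floor{p/s}-1)^s$.
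\item If $s=\floor{(p-1)/2}\geq1$ and $k\geq2s$, then $F(p,k,d)\geq(\floor{k/s}-1)^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $m:=\floor{p/s}$, $r:=\min(d-2,k)$ and $q:=\floor{(k-r)/2}$. Then $1+q+r$ equals $k+1$ if $d\geq k+2$, and $\floor{n/2}$ otherwise; in both cases it equals $s$. Starting from $\sigma_{[m]}$, apply Lemma~\ref{lem:gadgets}(ii) $q$ times and then Lemma~\ref{lem:gadgets}(i) $r$ times. We obtain a value function on $\T^{r+2}$ of size $(sm,2q+r)$ with at least $(m-1)^s$ pairwise separated corners. Lemma~\ref{lem:corners} and the monotonicity of $F$ give the result.

(ii) Start from $\max(a,b)$, which has size $(1,0)$ and a corner at the origin. Apply Lemma~\ref{lem:gadgets}(iii) $s$ times with $m:=\floor{k/s}$, and conclude in the same way.
\end{proof}

\begin{example}
With $m=3$, the construction gives $F(3q+3,2q,2)\geq3\cdot2^q$. Exponential growth thus occurs already for projections to the plane.
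\end{example}

We can now state the main result.

\begin{theorem}[Worst case of tropical projection]\label{th:main}
Let $p\geq3$, $k\geq0$ and $d\geq2$, and define
\[
(s,\rho):=\begin{cases}
\bigl(\min(k+1,\floor{n/2}),\ p/(k+1)\bigr)&\text{if }p>k\enspace,\\
\bigl(\floor{(p-1)/2},\ k/p\bigr)&\text{if }p\leq k\enspace.
\end{cases}
\]
Then, with the absolute constant $C=2000$,
\[
(\rho/3)^s\leq F(p,k,d)\leq(C\rho)^s\enspace.
\]
The lower bound is attained by closed polyhedra.
\end{theorem}

\begin{proof}
The lower bound is trivial if $\rho\leq3$. Otherwise, we have $p/s\geq\rho$ in the first case and $k/s\geq\rho$ in the second, so Proposition~\ref{prop:lower} gives $F(p,k,d)\geq(\rho-2)^s\geq(\rho/3)^s$. By Theorems~\ref{th:upper1} and~\ref{th:upper2}, $F(p,k,d)$ is at most
\begin{equation}\label{eq:Fbar}
\bar F:=\min\bigl(U(p+k,p-1),\ 4^nU(p+n+1,n)\bigr)\enspace.
\end{equation}
The estimate $\bar F\leq(C\rho)^s$ is checked in Appendix~\ref{sec:estimates}.
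\end{proof}

\begin{remark}
The excluded cases are degenerate. If $p\leq2$, then $F(p,k,d)\leq p$ by Theorem~\ref{th:upper1}. If $d\leq1$, then $F(p,k,d)\leq d+1$, since the algorithm returns at most one rule per head.
\end{remark}

\subsection{The leading coefficient}\label{subsec:cyclic}
For given $k$, put
\[
V(m):=\binom{\floor{m/2}}{k+1}+\binom{\ceil{m/2}}{k+1}\enspace.
\]
Formula~\eqref{eq:U} gives $U(p+k,p-1)=V(p+2k)$. We show that this upper bound is asymptotically exact once $d$ is linear in $k$.

\begin{theorem}\label{th:leading}
If $k\geq2$ and $d\geq2k+3$, then $V(p+k)\leq F(p,k,d)\leq V(p+2k)$. For all fixed $k\geq0$ and $d\geq2k+3$,
\[
F(p,k,d)=\frac{p^{k+1}}{2^k\,(k+1)!}+O(p^k)\enspace.
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{th:upper1}. The asymptotic formula follows from the first assertion if $k\geq2$, and from Theorem~\ref{th:upper1} and Proposition~\ref{prop:lower}(i) if $k\leq1$. So let $k\geq2$.

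Let $I$ be a set of $p$ consecutive integers, let $\theta:=1/p$, and let $\equiv$ denote congruence modulo~$2$. We use the variables $y_0,\dots,y_{k+1}$ and $x=(v_0,\dots,v_k,w_1,\dots,w_{k+1})$. For $i\in I$, row $i$ is
\begin{equation}\label{eq:cyclic}
\max_{j\equiv i}(y_j+ji)\leq\max\Bigl(\max_{\substack{j\not\equiv i\\1\leq j\leq k}}(y_j+ji),\ \max_{j\equiv i}\bigl(v_j+(j-\theta)i\bigr),\ \max_{j\equiv i}\bigl(w_j+(j+\theta)i\bigr)\Bigr)\enspace.
\end{equation}
We eliminate $y_1,\dots,y_k$. The variables $y_0$ and $y_{k+1}$ occur only on the left; let $H$ and $H'$ be their value functions. Lemma~\ref{lem:corners} will be applied with $h=2$ and $D=2k+2$.

A \emph{chain} is a sequence $i_0<\dots<i_k$ in $I$ with $i_j\equiv j$. Given a chain, put
\[
\bar y_j:=-(i_0+\dots+i_{j-1})\enspace,\qquad\bar v_j:=\bar y_j+\theta i_j\enspace,\qquad\bar w_j:=\bar y_j-\theta i_j
\]
for $j\leq k$, and $\bar y_{k+1}=\bar w_{k+1}:=-\infty$. We claim that $\bar x:=(\bar v,\bar w)$ is a corner of $H$.

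Write $L_j(i):=\bar y_j+ji$ for $0\leq j\leq k$. At $(\bar x,\bar y)$, the terms in $y_j$, $v_j$ and $w_j$ of row $i$ are $L_j(i)$, $L_j(i)+\theta(i_j-i)$ and $L_j(i)+\theta(i-i_j)$. Also $L_{j+1}(i)-L_j(i)=i-i_j$, whence
\begin{equation}\label{eq:gap}
L_{j+1}(i_j)=L_j(i_j)\quad(j<k)\enspace,\qquad L_l(i_j)\leq L_j(i_j)-1\quad(l\neq j,j+1)\enspace.
\end{equation}
Consider a finite left-hand term $L_j(i)$, so that $i\equiv j$. If $i<i_j$, it is strictly smaller than the term in $v_j$. If $i>i_j$, it is strictly smaller than the term in $y_{j+1}$ when $j<k$, and than the term in $w_k$ when $j=k$. If $i=i_j$, it equals the terms in $v_j$, in $w_j$ (when $j\geq1$) and in $y_{j+1}$ (when $j<k$). So $(\bar x,\bar y)$ is a solution, and $H(\bar x)\geq0$. Moreover, if a finite $\bar v_j$ or $\bar w_j$ is increased by a small $\delta>0$, then increasing $\bar y_0,\dots,\bar y_j$ by $\delta$ gives a solution again. The value of $H$ is then at least $\delta$.

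It remains to see that $H(\bar x)\leq0$. Suppose that $(\bar x,y)$ is a solution with $y_0>0$. Let $\mu:=\max_{j\leq k}(y_j-\bar y_j)>0$, and let $j$ be the largest index attaining it. The left-hand side of row $i_j$ is at least $L_j(i_j)+\mu$. By~\eqref{eq:gap} and $\theta(p-1)<1$, the terms in $v$ and $w$ of this row are at most $L_j(i_j)$. The terms in $y_l$ on its right are smaller than $L_j(i_j)+\mu$, by the choice of $j$ if $l=j+1$ and by~\eqref{eq:gap} otherwise. This contradiction proves the claim.

For $j<k$, the difference $\bar v_{j+1}-\bar v_j=-i_j+\theta(i_{j+1}-i_j)$ determines $i_j$ by its integer part and $i_{j+1}$ by its fractional part. So distinct chains give separated corners.

Corners of $H'$ are obtained by symmetry. Put $i':=k+1-i$, $j':=k+1-j$, and
\[
y'_{j'}:=y_j+(k+1)j\enspace,\quad w'_{j'}:=v_j+(k+1)(j-\theta)\enspace,\quad v'_{j'}:=w_j+(k+1)(j+\theta)\enspace.
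\]
Up to adding a constant to both sides of each row, this turns~\eqref{eq:cyclic} into the same system for $I':=k+1-I$, with $y_0$ and $y_{k+1}$ exchanged. Hence the chains $i'_0<\dots<i'_k$ of $I'$ give pairwise separated corners of $H'$.

In both families the coordinates $v_1,w_1,v_2,w_2$ are finite, since $k\geq2$. The quantity $(v_2+w_2-v_1-w_1)/2$ is invariant under adding a constant to $x$. It equals $-i_1$ on the first family, which is odd, and $i'_{k-1}-(k+1)$ on the second, which is even. So all these corners are pairwise separated.

Finally, take $I=[p]$. The substitution $i_j\mapsto(i_j+j)/2$ shows that $I$ has $\binom{\floor{(p+k)/2}}{k+1}$ chains. The chains of $I'$ correspond to the sequences $i_0<\dots<i_k$ in $[p]$ with $i_j\equiv j+1$, of which there are $\binom{\ceil{(p+k)/2}}{k+1}$. Lemma~\ref{lem:corners} gives $F(p,k,2k+3)\geq V(p+k)$.
\end{proof}

\begin{remark}
The argument for $H$ still works if $y_{k+1}$ and all $w_j$ with $j\neq k$ are removed from~\eqref{eq:cyclic}. Hence $F(p,k,k+2)\geq\binom{\floor{(p+k)/2}}{k+1}$. Thus Theorem~\ref{th:upper1} is asymptotically within a factor $2$ of the truth for all $d\geq k+2$, which is exactly the range where the exponent in~\eqref{eq:new} is $k+1$.
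\end{remark}

\section{Algorithmic consequences}\label{sec:complexity}

\subsection{Running time of elimination}
We count arithmetic operations and comparisons.

\begin{corollary}
In the setting of Theorem~\ref{th:main}, the algorithm of Section~\ref{sec:algorithm} runs in time $O((k+1)\,n^2\,(C\rho)^{3s})$.
\end{corollary}

\begin{proof}
For fixed $p$ and $n$, the number $\bar F$ in~\eqref{eq:Fbar} is at least $p$ and is non-decreasing in $k$. By Theorem~\ref{th:algorithm}, each head therefore carries at most $\bar F$ rules after every step, and a substitution creates at most $\bar F^2$ candidates per head. Sort them lexicographically, so that a rule precedes those that it dominates. Then compare each candidate with the at most $\bar F$ rules retained before it. This costs $O(n\bar F^3)$ per head and per step.
\end{proof}

In fixed dimension the cube can be avoided, by running the algorithm only on subsystems of bounded size.

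\begin{theorem}\label{th:time}
Fix $k\geq0$ and $d\geq2$, and let $s=\min(k+1,\floor{n/2})$. A system of $O(p^s)$ mixed inequalities defining $\pi(\PP)$ can be computed in expected time $O(p\log p+p^s)$. If $s=k+1$, the algorithm is deterministic and takes time $O(p^s)$.
\end{theorem}

\begin{proof}
It is enough to find a sufficient family of $O(p^s)$ sets of at most $n+1$ rows, since each such subsystem can be projected in constant time. We may assume that $p>k$.

Suppose that $s=k+1$. For fixed $x$, the vectors $y\in\T^k$ satisfying a given row form a tropically convex set. By the tropical Helly theorem~\cite{BH,GM}, finitely many such sets have a common point whenever every $k+1$ of them do. So the $(k+1)$-subsets of $[p]$ form a sufficient family.

Otherwise $s=\floor{n/2}$, and we apply to the polytope $\bR$ of Section~\ref{subsec:local} the randomized incremental algorithm of Clarkson and Shor~\cite{CS}; see also~\cite[Chapter~3]{Mul}. Starting from the simplex $\bR_\emptyset$, it inserts the $p$ rows in random order and maintains the vertices, each one given by its $n$ tight inequalities. When no $n+1$ inequalities are tight at a common point, as is the case here, its expected cost is $O(p\log p+p^{\floor{n/2}})$. It reads the data only by testing whether a vertex satisfies an inequality, that is, through signs of minors. Each minor is a sum of a bounded number of terms~\eqref{eq:terms}, so its sign is found in constant time, without choosing values for $\eps$, $t$ and $\eta$.

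If all rows are inserted, Proposition~\ref{prop:local} gives the required family. If not, some row $i$ is violated by all current vertices. Take the sets $S\cup\{i\}$, where $S$ ranges over the sets of rows tight at these vertices. For a vertex at which row $i$ is least violated, $\bR_{S\cup\{i\}}$ is empty. Then $\PP_{S\cup\{i\}}$ is empty by Proposition~\ref{prop:local}, and this family is sufficient too.
\end{proof}

By Theorem~\ref{th:main}, writing the output may take time $\Omega(p^s)$. So the running time in Theorem~\ref{th:time} is optimal, except possibly for a logarithmic factor when $(k,d)=(1,2)$.

\subsection{Infinite coefficients and mean payoff games}
The approximation of $\PP$ by $\PP_\eps$ also simplifies the emptiness test of~\cite{AFGKL}, which handles coefficients $+\infty$ by solving a sequence of games.

\begin{proposition}\label{prop:empty}
Suppose that each finite coefficient of the system is $\alpha$ or $\alpha^-$ for an integer $\alpha$ with $|\alpha|\leq W$. Let $\eps_0:=1/(2(n+1)(W+1))$. Then $\PP$ is empty if, and only if, $\PP_{\eps_0}$ is empty.
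\end{proposition}

\begin{proof}
We have $\PP_{\eps_0}\subset\PP$. Conversely, a point $z\in\PP$, with $z_0=0$, lies in $\PP_\eps$ for some $\eps\leq\eps_0$. In each row $i$ whose left-hand side is finite at $z$, choose an index $l(i)$ attaining the maximum on the right. The finite coordinates of $z$ then satisfy the difference constraints
\[
z_j-z_{l(i)}\leq N_{i\,l(i)}(\eps)-M_{ij}\qquad(M_{ij}\text{ and }z_j\text{ finite})\enspace.
\]
Such constraints are feasible exactly when all elementary circuits of their digraph have non-negative weight. Each weight has the form $c+m/\eps-m'\eps$, with integers $|c|\leq2(n+1)W$ and $0\leq m,m'\leq n+1$. Its sign is constant for $0<\eps\leq\eps_0$. So the constraints are feasible for $\eps_0$ as well. A solution with $z_0=0$, completed by $-\infty$, is a point of $\PP_{\eps_0}$.
\end{proof}

\begin{corollary}\label{cor:mpg}
For systems with integer data and coefficients $+\infty$ allowed, the emptiness problem and the problem of deciding whether a mixed inequality follows from a system are Karp equivalent to the decision problem for mean payoff games.
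\end{corollary}

\begin{proof}
Implication reduces to emptiness by~\cite[Proposition~19]{AFGKL}. By Proposition~\ref{prop:empty} and a rescaling, emptiness reduces to the case of closed systems with integer data of polynomial size, which is equivalent to mean payoff games~\cite{AGG}. The reverse reductions are those of~\cite[Theorem~25]{AFGKL}.
\end{proof}

In particular, the quasi-polynomial algorithm for mean payoff games given in the recent preprint~\cite{OAI} applies to both problems through a single game.

\appendix
\section{Estimates for the proof of Theorem~\ref{th:main}}\label{sec:estimates}

We use $U(m,D)\leq2\binom{m-\ceil{D/2}}{\floor{D/2}}$ and $\binom{a+b}{b}\leq(3(1+a/b))^b$. In every case $s\geq1$ and $\rho\geq1$.

If $p>k$ and $s=k+1$, then
\[
U(p+k,p-1)\leq2\binom{s+\floor{(p-1)/2}}{s}\leq2\bigl(3(1+\rho)\bigr)^s\leq(12\rho)^s\enspace.
\]
If $p>k$ and $s=\floor{n/2}$, then $n\leq3s$, and $d\geq2$ gives $s\geq(k+1)/2$. Thus $(p+1)/s\leq4\rho$, and
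\[
4^nU(p+n+1,n)\leq64^s\cdot2\binom{p+1+s}{s}\leq64^s\cdot2\bigl(3(1+4\rho)\bigr)^s\leq(1920\rho)^s\enspace.
\]
If $3\leq p\leq k$, then $s\geq p/4$. Thus $(k+1)/s\leq8\rho$, and
\[
U(p+k,p-1)\leq2\binom{k+1+s}{s}\leq2\bigl(3(1+8\rho)\bigr)^s\leq(54\rho)^s\enspace.
\]

\end{document}
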